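# The Gap Labels of Local Operators on Substitution Tilings and their Galois Conjugates

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a substitution tiling of $\mathbb R^d$ with inflation factor $t$, the gap labels predicted by $K$-theory lie in the field of $\tau=t^d$. We show that local operators obey a further restriction. If a Galois conjugate of $\tau$ has modulus greater than $t^{d-1}$, the corresponding conjugation is Hölder continuous on the gap labels, with a constant depending only on the range of the operator. Infinitely many predicted gaps are then closed for every local operator. Conversely, we construct operators with a prescribed label on one-dimensional tilings, their Cartesian products and the Penrose tilings. If no conjugate has modulus in $[1,t^{d-1}]$, this determines up to constants the least range needed to open a gap whose label stays away from $0$ and $1$.

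## Introduction

Bellissard's gap labelling [3] confines the integrated density of states on a spectral gap to the range of the trace on a $K_0$-group. Kellendonk [17] computed this range from the integer group of coinvariants, for primitive locally invertible substitution tilings which reduce to decorations of $\mathbb Z^d$, $d\le3$. The predicted labels are the numbers $\tau^{-m}\sum_i\nu_in_i$ in $[0,1]$, where $\tau$ and $\nu$ are Perron–Frobenius data and the integers $n_i$ are arbitrary. He pointed out that it is unknown when these values belong to actual gaps. Later work has identified the $K$-groups with those of the tiling space [1] and has studied the range of the trace in general [4, 16]; for the difficulties in dimension $d\ge4$ see [19]. We are concerned with two questions which the $K$-groups do not answer.

1) *Which predicted labels can a local operator attain?* All of them are attained by Sturmian Hamiltonians [6] and by the period doubling Hamiltonian [5]. They are also attained for generic continuous potentials on strictly ergodic systems with a non-periodic finite-dimensional factor [2]. Closed gaps are known for particular operators such as the Thue–Morse Hamiltonian, for full shifts [12], and for decorated graphs [7]. We find an obstruction which depends only on the substitution and applies to all local operators, in every dimension. Let $\gamma$ be an embedding of $\mathbb Q(\tau)$ with $|\gamma\tau|=t^{d-\beta}$ and $0<\beta<1$. Theorem 1 states that any two gap labels of an operator of range $r$ satisfy
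$$|\gamma\ell_1-\gamma\ell_2|\le C\,r^{\beta}\,|\ell_1-\ell_2|^{1-\beta}.$$
The conjugates of the predicted labels are unbounded in every interval. The prediction of [17] is therefore never sharp for a local operator on such a tiling.

2) *What range is needed to open a given gap?* The inequality gives a lower bound, and Theorem 2 gives a matching construction. In one dimension, if no conjugate of $\tau$ lies on the unit circle, the least range for a label $\ell\in[\delta,1-\delta]$ is of the order
$$1+\max_{\gamma\ne\mathrm{id},\ |\gamma\tau|>1}|\gamma\ell|^{1/\beta_\gamma}.$$
Apart from Salem numbers, which we cannot treat, one fixed range suffices for all these labels exactly when $\tau$ is a Pisot number.

The closest earlier work is that of Schmieding and Treviño [24]. They attach traces on local operators to the rapidly expanding eigenvalues of the substitution and use them to refine Shubin's formula; see also the finitely additive measures of [9]. The functionals of Section 2 are an eigenvalue-counting version of their traces, controlled by rank estimates as in [18]. What we add is that on a gap these functionals are the Galois conjugates of the label. The construction starts from the familiar opening of a gap by a Bragg peak at weak coupling, cf. [20]. Its difficulty is that the peak may be extinct for all potentials of the permitted range. We overcome this with an isolation argument adapted from polynomial identity testing [8].

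Section 1 fixes the setting. Section 2 proves the restriction. Section 3 contains the construction and the examples.

## 1 Substitution tilings and their gap labels

### 1.1 Tilings and local operators

We fix finitely many convex polytopes in $\mathbb R^d$, possibly decorated, as prototiles, and a number $t>1$. A substitution $\rho$ dissects $ta$, for each prototile $a$, into translates of prototiles. Let $\sigma_{ab}$ be the number of tiles of type $b$ in $\rho(a)$. Let $\Omega$ be the space of tilings all of whose finite patterns occur in translates of the substitutes $\rho^m(a)$.

We assume throughout that $\sigma$ is primitive, and that the tilings meet face to face and have no period. This is the geometric case of the substitutions in [17], without any restriction on $d$ or any reduction to $\mathbb Z^d$. The letter $C$ denotes constants depending only on $\rho$, unless stated otherwise.

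Translation on $\Omega$ is minimal and uniquely ergodic, and $\rho$ is a homeomorphism of $\Omega$ with a local inverse [25, 26]. Each tiling is thus uniquely composed of $m$-fold substitutes, called $m$-supertiles. Those meeting a ball of radius $s$ are determined by the tiles meeting the concentric ball of radius $s+Ct^m$.

The Perron–Frobenius eigenvalue of $\sigma$ is $\tau=t^d$. Let $\nu$ and $w$ be its left and right eigenvectors, normalized by $\sum_a\nu_a=1$ and $\nu\cdot w=1$. Their entries are positive and lie in $\mathbb Q(\tau)$. The frequency per tile of $m$-supertiles of type $a$ is $\tau^{-m}\nu_a$.

For an embedding $\gamma:\mathbb Q(\tau)\to\mathbb C$ define $\beta_\gamma$ by
$$|\gamma\tau|=t^{\,d-\beta_\gamma}.$$
The vectors $\gamma\nu$ and $\gamma w$ are eigenvectors of $\sigma$ for $\gamma\tau$. Hence $\beta_\gamma>0$ for $\gamma\ne\mathrm{id}$, and
$$\gamma\nu\cdot\gamma'w=\delta_{\gamma\gamma'}.\tag{1}$$

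Puncture each prototile at an interior point and identify tiles with their punctures. Let $\Xi\subset\Omega$ be the set of tilings with a puncture at $0$, let $\mathcal R$ be the groupoid of translations between them, and let $\mathcal A=C^*_{red}(\mathcal R)$. This algebra is simple and has a unique tracial state $\mathrm{tr}$. We extend $\mathrm{tr}$ to $M_n(\mathcal A)$ so that $\mathrm{tr}(1_n)=n$. An element $h\in M_n(\mathcal A)$ acts on the $\mathbb C^n$-valued square summable functions on the tiles of any tiling. We denote this operator by $H$.

**Definition 1.** The element $h$ is *local of range at most* $r\ge1$ if $H(x,y)=0$ for $|x-y|>r$, and $H(x,y)$ depends only on $y-x$ and on the pattern of tiles meeting the ball of radius $r$ about $x$, up to translation. We call $n$ the number of *orbitals*. For invertible self-adjoint $h$ put
$$\mathrm{lab}(h)=\mathrm{tr}\,\chi_{(-\infty,0)}(h).$$
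The *gap labels* of a self-adjoint $h$ are the numbers $\mathrm{lab}(h-E)$, with $E$ real and outside the spectrum.

The local elements form the dense subalgebra $M_n(C_c(\mathcal R))$. Those of range at most $r$ form a finite-dimensional space. All gap labels lie in the group
$$G=\mathrm{tr}_*K_0(\mathcal A).$$

### 1.2 The action of the substitution on $K_0$

Choose one tile in each $\rho(a)$. As in [17], this makes $\rho$ an isomorphism of $\mathcal R$ onto a reduction of $\mathcal R$. It gives an endomorphism of $\mathcal A$, also denoted $\rho$. The operator $\rho(h)$ acts on the chosen tiles of $\rho(\omega)$ as $h$ acts on the tiles of $\omega$, and it vanishes on the other tiles. By uniqueness of the trace, $\mathrm{tr}\circ\rho=\tau^{-1}\mathrm{tr}$.

**Lemma 1.** *The group $G$ is a finitely generated $\mathbb Z[\tau^{\pm1}]$-submodule of $\mathbb Q(\tau)$. If a homomorphism $\varphi:K_0(\mathcal A)\to\mathbb C$ satisfies $\varphi\circ\rho_*=(\gamma\tau)^{-1}\varphi$ and $\varphi[1]=1$, then $\varphi=\gamma\circ\mathrm{tr}_*$.*

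*Proof.* The groupoid $\mathcal R$ is the reduction of $\Omega\rtimes\mathbb R^d$ to the transversal $\Xi$, so $\mathcal A$ is Morita equivalent to $C(\Omega)\rtimes\mathbb R^d$ [22]. The map $(\omega,x)\mapsto(\rho\omega,tx)$ is an automorphism of $\Omega\rtimes\mathbb R^d$. On $\mathcal R$ it agrees with the above embedding, up to the translation from the inflated puncture to the puncture of the chosen tile. This translation depends continuously on the point of $\Xi$, so the two maps agree on $K_0$.

Connes' Thom isomorphism [11] is natural and is unaffected by rescaling the action by a positive factor. We obtain $K_0(\mathcal A)\cong K^d(\Omega)$, with $\rho_*$ corresponding to $(\rho^*)^{-1}$.

By Anderson and Putnam [1], $\Omega$ is the inverse limit of a finite $d$-dimensional complex $\Gamma$ of collared tiles, under the cellular map induced by $\rho$. Hence $K_0(\mathcal A)$ is the direct limit of the finitely generated group $K^d(\Gamma)$ under $\rho^*$. This shows that $G$ is a finitely generated $\mathbb Z[\tau^{\pm1}]$-module.

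By the Chern character, $K_0(\mathcal A)\otimes\mathbb Q$ is finite-dimensional, and the eigenvalues of $\rho_*^{-1}$ on it are the non-zero eigenvalues of $\rho^*$ on $\bigoplus_{j\ge0}H^{d-2j}(\Gamma;\mathbb Q)$. The $m$-fold substitute of a $k$-cell consists of $O(t^{km})$ cells of dimension $k$. So the eigenvalues on $k$-cochains have modulus at most $t^k$. On $d$-cochains, $\rho^*$ is the primitive substitution matrix of the collared tiles, for which $\tau$ is simple.

Therefore $\tau$ is a simple eigenvalue of the rational operator $\rho_*^{-1}$, with eigenfunctional $\mathrm{tr}_*$. Since $\mathrm{tr}_*[1]=1$, this functional takes values in $\mathbb Q(\tau)$. Each conjugate $\gamma\tau$ is then also simple, with eigenfunctional $\gamma\circ\mathrm{tr}_*$. $\square$

## 2 A restriction on the gap labels

### 2.1 Counting eigenvalues on supertiles

Let $h$ be self-adjoint and local, with $n$ orbitals and range at most $r$. For each $m$ and $a$ choose an $m$-supertile of type $a$ in some tiling of $\Omega$. Let $N_m(h)_a$ be the number of negative eigenvalues of the compression of $H$ to its tiles.

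**Lemma 2.** *Suppose $|\gamma\tau|>t^{d-1}$; the case $\gamma=\mathrm{id}$ is included. Then*
$$I_\gamma(h)=\lim_{m\to\infty}(\gamma\tau)^{-m}\,\gamma\nu\cdot N_m(h)$$
*exists and is independent of the choices. For all $m\ge0$,*
$$\big|I_\gamma(h)-(\gamma\tau)^{-m}\,\gamma\nu\cdot N_m(h)\big|\le C\,nr\,t^{(\beta_\gamma-1)m}.\tag{2}$$

*Proof.* An $m$-supertile is a convex polytope with surface area $O(t^{(d-1)m})$. At most $Cr\,t^{(d-1)m}$ of its punctures lie within distance $r$ of its boundary. The rows of $H$ belonging to the other punctures vanish outside the supertile and are determined by its type.

A Hermitian perturbation of rank $k$ changes the number of negative eigenvalues by at most $k$. A different choice of supertile thus changes $N_m(h)$ by at most $Cnr\,t^{(d-1)m}$. Comparing an $(m+1)$-supertile with the direct sum of its $m$-supertiles gives in the same way
$$\|N_{m+1}(h)-\sigma N_m(h)\|\le Cnr\,t^{(d-1)m}.$$
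Pair this difference with $(\gamma\tau)^{-m-1}\gamma\nu$ and sum the geometric series, whose ratio is $t^{\beta_\gamma-1}<1$. $\square$

**Lemma 3.** *If moreover $h$ is invertible, then $I_\gamma(h)=\gamma(\mathrm{lab}(h))$.*

*Proof.* Let $\eta=\|h^{-1}\|^{-1}$ and let $H_\Lambda$ be the compression of $H$ to an $m$-supertile. If $\psi$ is supported farther than $r$ from the boundary, then
$$\|H_\Lambda\psi\|=\|H\psi\|\ge\eta\|\psi\|.$$
These vectors form a subspace of codimension $O(t^{(d-1)m})$. So $H_\Lambda$ has $O(t^{(d-1)m})$ eigenvalues in $(-\eta,\eta)$.

Let $h'$ be local and self-adjoint with $\|h-h'\|<\eta$. By the min-max principle, $N_m(h)-N_m(h')=O(t^{(d-1)m})$, and hence $I_\gamma(h')=I_\gamma(h)$. Since local elements are dense, $I_\gamma$ extends from the invertible local elements to a locally constant function on all invertible self-adjoint elements of $M_n(\mathcal A)$.

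This function is additive under direct sums and vanishes on $1_n$. Therefore $\varphi[p]=I_\gamma(1-2p)$ defines a homomorphism $K_0(\mathcal A)\to\mathbb C$. As $h$ is homotopic to its sign, $\varphi[\chi_{(-\infty,0)}(h)]=I_\gamma(h)$. From $N_m(-1)=\sigma^m(1,\dots,1)^T$ we get $\varphi[1]=1$.

Finally put $\tilde h=\rho(h)+1_n-\rho(1_n)$. This element is local and invertible, and its negative spectral projection is the image under $\rho$ of that of $h$. For corresponding supertiles, $N_{m+1}(\tilde h)=N_m(h)$. Thus $\varphi\circ\rho_*=(\gamma\tau)^{-1}\varphi$, and Lemma 1 applies. $\square$

### 2.2 Conjugates of gap labels

**Theorem 1.** *Let $\gamma\ne\mathrm{id}$ be an embedding of $\mathbb Q(\tau)$ with $|\gamma\tau|>t^{d-1}$, and put $\beta=\beta_\gamma\in(0,1)$. There is a constant $C$, depending only on the substitution, with the following property. Any two gap labels $\ell_1,\ell_2$ of a self-adjoint local operator with $n$ orbitals and range at most $r$ satisfy*
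$$|\gamma\ell_1-\gamma\ell_2|\le C\,(nr)^{\beta}\,|\ell_1-\ell_2|^{1-\beta}.\tag{3}$$
*In particular, every gap label satisfies $|\gamma\ell|\le Cn\,r^\beta$.*

*Proof.* Let $\ell_i=\mathrm{lab}(h-E_i)$ with $E_1<E_2$, and let $\Delta=\ell_2-\ell_1$. We may assume $0<\Delta\le n$. The vector
$$D_m=N_m(h-E_2)-N_m(h-E_1)$$
has non-negative entries. Lemmas 2 and 3 for the identity embedding give
$$\nu\cdot D_m\le\tau^m(\Delta+Cnr\,t^{-m}).$$
Since $\nu$ is positive, the same bound holds for $\|D_m\|$ up to a constant. The two lemmas for $\gamma$ now give
$$|\gamma\Delta|\le C|\gamma\tau|^{-m}\|D_m\|+Cnr\,t^{(\beta-1)m}\le C\,t^{\beta m}\big(\Delta+nr\,t^{-m}\big).$$
Choose $m\ge0$ with $t^m\le nr/\Delta<t^{m+1}$. This yields (3). For the last claim take $E_1$ below the spectrum. $\square$

The constant does not depend on the size of the coefficients or on the widths of the gaps.

**Corollary 1.** *Suppose that a conjugate of $\tau$ other than $\tau$ has modulus greater than $t^{d-1}$. The fractional parts $\{k\tau\}$, $k\in\mathbb Z$, belong to $G$ and are dense in $[0,1]$. For each $r$, only finitely many of them are gap labels of one-orbital operators of range at most $r$. In particular, no local operator has all predicted gaps open.*

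*Proof.* The number $\tau$ is irrational, and $G$ is a $\mathbb Z[\tau]$-module containing $1$. We have $\gamma\{k\tau\}=\{k\tau\}+k(\gamma\tau-\tau)$. For a gap label this forces $|k|\le Cr^{\beta}$. The same argument applies to any fixed number of orbitals. $\square$

## 3 Opening a gap with a prescribed label

### 3.1 Chains of linear complexity

In this subsection $(Y,S)$ is an infinite, minimal, uniquely ergodic subshift over an alphabet $B$, with invariant measure $\mu$. We assume that for each length at most $\kappa\ge1$ words have more than one extension to the right.

Let $u\in C(Y)\rtimes\mathbb Z$ be the unitary with $uf=(f\circ S)u$. For $y\in Y$ we use the faithful representation on $\ell^2(\mathbb Z)$ given by $(u\psi)_k=\psi_{k+1}$ and $(f\psi)_k=f(S^ky)\psi_k$.

Let $\alpha:B\to(0,\pi)$, regarded as a function of $y_0$. Assume that there is a continuous function $\xi$ of modulus one with
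$$\xi\circ S=e^{2i\alpha}\,\xi.\tag{4}$$
Write $\alpha_k=\alpha(y_k)$. Choose real numbers $\phi_k$ with $\phi_{k+1}=\phi_k+\alpha_k$ and $e^{2i\phi_k}=\xi(S^ky)$. Put $\Phi_j(y)=\phi_j-\phi_0$.

The Jacobi operator
$$(J\psi)_k=-\frac{\psi_{k+1}}{\sin\alpha_k}-\frac{\psi_{k-1}}{\sin\alpha_{k-1}}+(\cot\alpha_k+\cot\alpha_{k-1})\psi_k$$
annihilates the sequences $e^{\pm i\phi_k}$. Its integrated density of states is continuous. By Sturm oscillation [27], its value at $0$ is the density of sign changes of $\sin\phi_k$, which is $\pi^{-1}\int\alpha\,d\mu$.

Call $b=\sum_jb_ju^j$ *admissible* if the $b_j$ are real continuous functions and $\sum_j(1+|j|)\|b_j\|<\infty$. For such $b$ put
$$g_b=\sum_jb_je^{i\Phi_j}\in C(Y).$$
The invariance of $\mu$ and (4) give
$$\int g_{b^*}\,d\mu=\overline{\int g_b\,d\mu},\qquad\int\xi g_{b^*}\,d\mu=\int\xi g_b\,d\mu.\tag{5}$$

**Lemma 4.** *Let $b$ be admissible and self-adjoint, with $\int g_b\,d\mu=0$ and $\int\xi g_b\,d\mu\ne0$. For all small $\varepsilon>0$, the operator $J+\varepsilon b$ is invertible and has label $\pi^{-1}\int\alpha\,d\mu$.*

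*Proof.* Constants here may depend on $\alpha$ and $b$. Suppose that a real $\psi\in\ell^2(\mathbb Z)$, $\psi\neq0$, satisfies $\|(J+\varepsilon b)\psi\|\le\varepsilon^2\|\psi\|$. Define $\zeta_k\in\mathbb C$ by
$$\psi_k=\mathrm{Re}(\zeta_ke^{i\phi_k}),\qquad\psi_{k+1}=\mathrm{Re}(\zeta_ke^{i\phi_{k+1}}).$$
The norms of $\zeta$ and $\psi$ are comparable, and we normalize $\|\zeta\|=1$.

The number $(\zeta_k-\zeta_{k-1})e^{i\phi_k}$ is purely imaginary. Comparing $\psi$ with the solution $l\mapsto\mathrm{Re}(\zeta_{k-1}e^{i\phi_l})$ at $l=k-1,k,k+1$ gives
$$\zeta_k-\zeta_{k-1}=i\,e^{-i\phi_k}(J\psi)_k.\tag{6}$$
In particular, the sequence of these differences has norm $O(\varepsilon)$.

Multiply (6) by $\zeta_k+\zeta_{k-1}$ and sum over $k$. The left side telescopes to zero. Inserting $J\psi=-\varepsilon b\psi+O(\varepsilon^2)$, we find
$$\sum_k(\zeta_k+\zeta_{k-1})\,e^{-i\phi_k}(b\psi)_k=O(\varepsilon).$$
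By admissibility, $(b\psi)_k=\mathrm{Re}\big(\zeta_ke^{i\phi_k}g_b(S^ky)\big)$ up to an error of $\ell^2$-norm $O(\varepsilon)$. Replacing also $\zeta_{k-1}$ by $\zeta_k$, we get
$$\sum_k\zeta_k^2\,g_b(S^ky)+\sum_k|\zeta_k|^2\,\overline{(\xi g_b)(S^ky)}=O(\varepsilon).\tag{7}$$

For $F\in C(Y)$, $q\in\ell^1(\mathbb Z)$ and $L\ge1$, shifting the summation index shows
$$\Big|\sum_kF(S^ky)q_k\Big|\le\Big\|\frac1L\sum_{j=0}^{L-1}F\circ S^j\Big\|\,\|q\|_1+L\|F\|\sum_k|q_k-q_{k-1}|.$$
Apply this to $F=g_b$ with $q_k=\zeta_k^2$, and to $F=\xi g_b-\int\xi g_b\,d\mu$ with $q_k=|\zeta_k|^2$. In both cases the last sum is $O(\varepsilon)$. By unique ergodicity, the averages tend to zero uniformly as $L\to\infty$. So (7) gives
$$\Big|\int\xi g_b\,d\mu\Big|\le o_L(1)+CL\varepsilon.$$
This is false for a large fixed $L$ and all small $\varepsilon$. The real symmetric operator $J+\varepsilon b$ is therefore bounded below by $\varepsilon^2$, and hence invertible.

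Its label is constant for small $\varepsilon>0$. As $\varepsilon\to0$, its density of states converges weakly to that of $J$, which has no atom at $0$. This identifies the label. $\square$

We need such a $b$ of complexity bounded independently of $\alpha$. A potential of fixed range may not do, because its integral against $\xi$ can vanish. We use instead correlations of a bounded number of letters at unbounded distances. The idea of isolating one word by a few positions, and detecting it with small matrices, comes from [8].

**Lemma 5.** *Let $K=\kappa|B|$. There are indicator functions $f_1,\dots,f_K$ of letters at the origin, and numbers $z_1,\dots,z_K\in(-1,1)$, such that the admissible element*
$$a=(1-z_1u)^{-1}f_1\,(1-z_2u)^{-1}f_2\cdots(1-z_Ku)^{-1}f_K$$
*satisfies $\int\xi g_a\,d\mu\ne0$.*

*Proof.* For a word $v$ of $Y$, let $c(v)$ be the integral of $\xi$ over the cylinder of $v$ starting at position $0$. By (4), the integral over a cylinder of $v$ starting at $-k$, where $0\le k\le|v|$, differs from $c(v)$ by a phase. Since $\xi\mu$ is not the zero measure, $c(v)\ne0$ for some non-empty word $v$.

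Let $l\ge1$ be the least length of such a word, and let $W$ be the set of words of length $l$ with $c(v)\ne0$. If $l=1$, then $|W|\le|B|$. If $l>1$, the values of $c$ on the right extensions of any word of length $l-1$ add up to zero. So the prefix of length $l-1$ of a word in $W$ has at least two extensions. In both cases $|W|\le K$.

Fix $v\in W$. For each other word in $W$ choose a position at which it differs from $v$. Allowing repetitions, we obtain positions $0\le q_1\le\dots\le q_K<l$ whose letters single out $v$ within $W$. Let $f_i$ be the indicator function of the letter $v_{q_i}$.

Expand $\int\xi g_a\,d\mu$ as a power series in the $z_i$. It converges for $|z_i|<1$. The coefficient of $z_1^{q_1}z_2^{q_2-q_1}\cdots z_K^{q_K-q_{K-1}}$ is
$$\int\xi\,e^{i\Phi_{q_K}}\prod_{i=1}^Kf_i\circ S^{q_i}\,d\mu.$$
Apart from $\xi$, the integrand depends only on $y_0\cdots y_{l-1}$. Only the word $v$ contributes, so the coefficient has modulus $|c(v)|\neq0$. The series is therefore non-zero at some real point. $\square$

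**Lemma 6.** *There is an invertible self-adjoint $h\in M_{2K+1}(C(Y)\rtimes\mathbb Z)$ with*
$$\mathrm{lab}(h)=K+\frac1\pi\int\alpha\,d\mu,$$
*whose entries are sums of terms $fu^j$ with $|j|\le1$ and $f$ a function of $y_{-1},y_0$.*

*Proof.* Take $a$ from Lemma 5 and put $a'=1-(\cos\alpha)u$. Then $g_{a'}=\frac12(1-e^{2i\alpha})$. Thus $\mathrm{Re}\int g_{a'}\,d\mu>0$, and $\int\xi g_{a'}\,d\mu=0$ by (4). By (5) there is a real $s$ for which
$$b=a+a^*+s(a'+a'^*)$$
satisfies the hypotheses of Lemma 4. Fix a small $\varepsilon>0$.

It remains to remove the inverses occurring in $a$. Let $L$ be the $K\times K$ matrix with $L_{ii}=1-z_iu$, $L_{i,i+1}=-f_i$ and all other entries zero. It is invertible, and $a=(L^{-1})_{1K}f_K$. Put
$$D=\begin{pmatrix}0&L^*\\L&0\end{pmatrix},\qquad V=(1,0,\dots,0,f_K),$$
where $V$ is a row of length $2K$. Then $VD^{-1}V^*=a+a^*$. Define
$$h=\begin{pmatrix}J+\varepsilon s(a'+a'^*)&\sqrt\varepsilon\,V\\\sqrt\varepsilon\,V^*&-D\end{pmatrix}.$$
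Its entries have the required form, and
$$h=U\begin{pmatrix}J+\varepsilon b&0\\0&-D\end{pmatrix}U^*,\qquad U=\begin{pmatrix}1&-\sqrt\varepsilon\,VD^{-1}\\0&1\end{pmatrix}.$$
The matrix $U$ is connected to $1$ through invertible elements. Hence $h$ is invertible and $\mathrm{lab}(h)=\mathrm{lab}(J+\varepsilon b)+\mathrm{lab}(-D)$. Since $D$ is unitarily equivalent to $-D$, the last label equals $K$. $\square$

### 3.2 Sets of labels of bounded range

**Definition 2.** A set of real numbers is *of bounded range* if there are $r$ and $n$ such that each of its elements equals $\mathrm{lab}(h)-n'$. Here $h$ is an invertible self-adjoint local operator with $n$ orbitals and range at most $r$, and $n'\in\{0,\dots,n\}$.

Finite subsets of $G$ are of bounded range, because local elements are dense. The sum of two sets of bounded range is of bounded range, by taking direct sums. We use the same terminology for the crossed product of a subshift.

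**Lemma 7.** *Let $X$ be the subshift of a primitive aperiodic substitution with Perron–Frobenius eigenvalue $t$. There is an integer $q\ge1$ such that, for every $R$, the set*
$$\{\ell\in q\mathbb Z[t^{\pm1}]:\ |\gamma\ell|\le R\text{ for all embeddings }\gamma\text{ of }\mathbb Q(t)\text{ with }|\gamma t|\ge1\}$$
*is of bounded range over $C(X)\rtimes\mathbb Z$.*

*Proof.* In this proof $\sigma,\nu,w$ refer to the substitution of $X$. Choose $q$ so that all $qw_a$ lie in $\mathbb Z[t]$. For $\ell$ in the above set define the real vector
$$\theta=\sum_{|\gamma t|\ge1}\gamma(\ell w).$$
By (1), $\nu\cdot\theta=\ell$. There is an integer $N$, depending only on $R$ and the substitution, with $|\theta_a|<N$ for all $a$.

The sum of $\theta$ over an $m$-supertile of type $a$ is
$$(\sigma^m\theta)_a=\sum_{|\gamma t|\ge1}\gamma(t^m\ell w_a).$$
For large $m$ the number $t^m\ell w_a$ is an algebraic integer, so the sum over all embeddings is an integer. Hence the distance from $(\sigma^m\theta)_a$ to $\mathbb Z$ tends to zero exponentially.

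We now follow Host's construction of eigenfunctions [15]. For $x\in X$ let $-k$ be the first position of the $m$-supertile containing position $0$, and put
$$\xi_m(x)=\exp\Big(2\pi i\sum_{j=-k}^{-1}\theta_{x_j}\Big).$$
This function is continuous by recognizability [21]. The quotient $\xi_{m+1}/\xi_m$ is a product of boundedly many factors $\exp(2\pi i(\sigma^m\theta)_a)$. So the $\xi_m$ converge uniformly to a continuous function $\xi$.

The identity $\xi_m(Sx)=e^{2\pi i\theta_{x_0}}\xi_m(x)$ holds except at the end of a supertile, where it fails by one such factor. It therefore holds exactly for $\xi$.

Let $Y$ be obtained from $X$ by replacing each letter $a$ by $P=2N$ new letters $(a,1)\cdots(a,P)$. Put
$$\alpha(a,j)=\frac{\pi(\theta_a+N)}{P}\in(0,\pi).$$
Then $\xi$ extends to a solution of (4) on $Y$, and $\pi^{-1}\int\alpha\,d\mu=(\ell+N)/P$.

The subshift $Y$ is minimal and uniquely ergodic and has complexity $p(k)=O(k)$, since $X$ has these properties [23]. By Cassaigne's theorem [10], $p(k+1)-p(k)$ is bounded. This difference bounds the number of words of length $k$ with more than one right extension. So Lemma 6 applies, with $K$ independent of $\ell$.

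Under $C(Y)\rtimes\mathbb Z\cong M_P(C(X)\rtimes\mathbb Z)$, the resulting operator has $P(2K+1)$ orbitals, range bounded independently of $\ell$, and label $\ell+N+PK$. $\square$

We return to the tiling of $\mathbb R^d$.

**Definition 3.** The tiling *contains a chain* if there are a subshift $X$ as in Lemma 7, with the same $t$, and a non-zero $*$-homomorphism $j:C(X)\rtimes\mathbb Z\to M_{n_0}(\mathcal A)$ which maps local elements to local elements.

Every one-dimensional substitution tiling contains a chain, with $j$ the identity. Further examples are given in Section 3.4.

**Lemma 8.** *If the tiling contains a chain, then for every $R$ the set*
$$G_R=\{\ell\in G:\ |\gamma\ell|\le R\text{ whenever }|\gamma\tau|\ge1\}$$
*is of bounded range.*

*Proof.* Let $c=\mathrm{tr}\,j(1)$, a positive element of $G$. Then $\mathrm{tr}\circ j$ is $c$ times the unique tracial state of $C(X)\rtimes\mathbb Z$.

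By Lemma 1, the module $G/cq\mathbb Z[\tau^{\pm1}]$ is finitely generated and is annihilated by a positive integer $k$. It is finite, because $\mathbb Z[\tau^{\pm1}]/(k)$ is a localization of the finite ring $\mathbb Z[\tau]/(k)$.

So every $\ell\in G_R$ has the form $\ell_0+c\lambda$, with $\ell_0$ in a fixed finite set and $\lambda\in q\mathbb Z[\tau^{\pm1}]\subset q\mathbb Z[t^{\pm1}]$. An embedding of $\mathbb Q(t)$ with $|\gamma t|\ge1$ has $|\gamma\tau|\ge1$, so $\gamma\lambda$ is bounded in terms of $R$. Lemma 7 gives $\lambda=\mathrm{lab}(h)-n'$, with $h$ in a fixed finite-dimensional space of local operators and $n'$ bounded.

The operator $j(h)+1-j(1)$ is invertible, has bounded range, and has label $c(\lambda+n')$. The remaining term $\ell_0-cn'$ runs through a finite subset of $G$. $\square$

### 3.3 The range needed for a label

For $\ell\in G\cap(0,1)$, let $r(\ell)$ be the infimum of the ranges of the self-adjoint one-orbital local operators having $\ell$ as a gap label.

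**Theorem 2.** *Suppose that the tiling contains a chain, and let $0<\delta<\frac12$. There are constants $C$ and $C_\delta$ such that, for all $\ell\in G\cap[\delta,1-\delta]$,*
$$C^{-1}\Big(1+\max_{|\gamma\tau|>t^{d-1}}|\gamma\ell|^{1/\beta_\gamma}\Big)\ \le\ r(\ell)\ \le\ C_\delta\Big(1+\max_{|\gamma\tau|\ge1}|\gamma\ell|^{1/\beta_\gamma}\Big).\tag{8}$$
*The maxima run over $\gamma\ne\mathrm{id}$, and an empty maximum is $0$. If no conjugate of $\tau$ has modulus in $[1,t^{d-1}]$, the two sides agree up to constants.*

*Proof.* The lower bound is Theorem 1.

For the upper bound let $R=\max_\gamma\sum_a|\gamma\nu_a|$. Let $r_0$ and $n$ be the range and number of orbitals which Lemma 8 provides for $G_R$. For a level $k$ to be chosen below, put
$$\theta=\sum_{|\gamma\tau|\ge1}\gamma(\tau^k\ell\,w),\qquad z_a=\lfloor\theta_a\rfloor,\qquad\ell'=\tau^k\ell-\nu\cdot z\in G,$$
where the sum includes the identity embedding. By (1), $\gamma\ell'=\gamma\nu\cdot(\theta-z)$ whenever $|\gamma\tau|\ge1$. So $\ell'\in G_R$, and $\ell'=\mathrm{lab}(h)-n'$ as in Definition 2. Since $\sum_a\nu_a=1$,
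$$\ell=\tau^{-k}\Big(\mathrm{lab}(h)+\sum_a\nu_a(z_a-n')\Big).\tag{9}$$

A $k$-supertile of type $a$ has $L_a=\tau^kw_a(1+o(1))$ tiles. On the other hand,
$$\Big|\frac{\theta_a}{\tau^kw_a}-\ell\Big|\le C\max_{\gamma\ne\mathrm{id},\,|\gamma\tau|\ge1}|\gamma\ell|\,t^{-\beta_\gamma k}.$$
We can thus choose $k$, with $t^k$ bounded by an expression of the form on the right of (8), so that the last bound is at most $\delta/2$ and $n\le z_a\le L_a-n$ for all $a$.

In each type of $k$-supertile reserve $n$ tiles, and identify them with the $n$ orbitals of that supertile. Let $\rho^k(h)$ act on the reserved tiles. On the remaining $L_a-n$ tiles take a diagonal operator, equal to $-1$ on $z_a-n'$ of them and to $+1$ on the others.

The result is an invertible self-adjoint one-orbital operator. Its label is $\ell$ by (9). Its range is at most $Cr_0t^k$, by the local invertibility recalled in Section 1.1. $\square$

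**Corollary 2.** *Let $d=1$, suppose that $\tau$ is not a Salem number, and let $0<\delta<\frac12$. Then $r(\ell)$ is bounded on $G\cap[\delta,1-\delta]$ if and only if $\tau$ is a Pisot number, rational integers included.*

*Proof.* If $\tau$ is Pisot, the maximum on the right of (8) is empty. If it is neither Pisot nor Salem, it has another conjugate of modulus greater than $1$, and Corollary 1 applies. $\square$

### 3.4 Examples

#### 3.4.1 A non-Pisot chain

Consider the substitution $a\mapsto abbb$, $b\mapsto a$. Here
$$\tau=\tfrac12(1+\sqrt{13}),\qquad\gamma\tau=\tfrac12(1-\sqrt{13}),\qquad\nu=(\tau^{-1},1-\tau^{-1}).$$
Let $H$ be the discrete Laplacian plus a potential taking arbitrary real values $V_a,V_b$ on the two letters.

Cutting one bond is a perturbation with one positive and one negative eigenvalue. It changes an eigenvalue count by at most one. So $N_{m+1}-\sigma N_m=(k_m,0)^T$ with $|k_m|\le3$, and $N_0\in\{0,1\}^2$. By Lemma 3, every gap label satisfies
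$$|\gamma\ell|\le1+\frac1{|\gamma\tau|}+\frac{3}{|\gamma\tau|\,(|\gamma\tau|-1)}<9.4.$$
But $|\gamma\{k\tau\}|\ge|k|\sqrt{13}-1>9.8$ for $|k|\ge3$. None of these predicted labels occurs, whatever the potential. For the Fibonacci Hamiltonian, in contrast, the labels $\{k\tau\}$ with $\tau$ the golden mean all occur [6, 13].

#### 3.4.2 Cartesian products

A product of $d$ one-dimensional substitution tilings with the same $t$ contains a chain, through $j(h)=h\otimes1$. Take factors with substitution matrix
$$\begin{pmatrix}k&1\\1&k+1\end{pmatrix}.$$
Then $t=k+\frac12(1+\sqrt5)$ and $\gamma t=k+\frac12(1-\sqrt5)$. For large $k$ we have $(\gamma t)^d>t^{d-1}$. Theorem 2 gives
$$r(\ell)\asymp1+|\gamma\ell|^{1/\beta_\gamma}\qquad\text{on }G\cap[\delta,1-\delta].$$
The exponent of $r$ in Theorem 1 is therefore optimal in every dimension.

#### 3.4.3 Penrose tilings

We take the Penrose tilings by triangles, as in [17], with $t$ the golden mean. Their Ammann bars are locally determined, and the spacings within each parallel family form a Fibonacci sequence [14, Section 10.6].

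Two families cut the plane into parallelograms. Assign each parallelogram to a nearby tile by a local rule, so that each tile receives at most $n_0$ of them. Represent $u$ by the step to the next parallelogram across a bar of the first family. Represent the two letters by the two spacings of that family. This defines a chain.

Since $\tau=t^2$ is Pisot, Theorem 2 shows that all predicted labels in $[\delta,1-\delta]$ are gap labels of operators of one fixed range.

## Concluding Questions

The bounds (8) do not match when a conjugate of $\tau$ has modulus in $[1,t^{d-1}]$. In one dimension this concerns only conjugates on the unit circle. We do not know whether a fixed range suffices for Salem numbers, nor whether the threshold $t^{d-1}$ is optimal for $d\ge2$.

Theorem 1 needs no chain. Can the hypothesis be removed from Theorem 2 as well, and can the constant $C_\delta$ be made independent of $\delta$ in the Pisot case?

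Finally, the operator in Theorem 2 depends on the label. It remains open whether every Pisot substitution tiling carries a single local operator with all predicted gaps open.
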